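\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\aA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathsf N}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
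\numberwithin{equation}{section}

\begin{document}
\title{Random exponential attractors: Lipschitz dependence on the noise and a sharp bound for the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a reaction--diffusion system in a bounded domain of~$\R^n$, perturbed by an additive white noise of amplitude~$\e$. For nonlinearities of degree $p\le n/(n-2)$, Shirikyan and Zelik constructed a family of random exponential attractors that is H\"older continuous in~$\e$. We prove that the family can be chosen Lipschitz continuous, for nonlinearities of any degree and with any prescribed rate of attraction. For $\e\ne0$, the fractal dimension can be bounded by any number that exceeds both~$2$ and an explicit sum of Lyapunov type. Linear equations show that neither the exponent one nor this sum can be improved.
\end{abstract}

\tableofcontents

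\section{Introduction}
\label{s1}
An exponential attractor of a dissipative PDE is a compact semi-invariant set of finite fractal dimension that attracts bounded sets at an exponential rate. The notion goes back to~\cite{EFNT94}; see~\cite{Zel23,CS25} for surveys. Such a set is not unique, and the freedom in its choice can be used to make it stable under perturbations. The minimal attractor has no such stability: an arbitrarily small additive noise may collapse it to a point~\cite{CF98}. The usual constructions give H\"older continuity with respect to a parameter~\cite{EMZ05}. They compare two $\e$-close systems over a time of order $\ln(1/\e)$, and the divergence of trajectories during that time makes the exponent smaller than one.

In this paper we remove that loss for the problem
\begin{align}
\dot u-a\Delta u+f(u)&=h(x)+\e\,\dot\zeta(t,x),\qquad x\in D,\label{1.1}\\
u\bigr|_{\p D}=0,\qquad u(0)&=u_0.\label{1.2}
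\end{align}
Here $D\subset\R^n$ is a smooth bounded domain, $u$ takes values in~$\R^k$, $\e\in[-1,1]$, and $\zeta$ is a spatially regular Wiener process. In the sense of quadratic forms, $a\ge\nu>0$ and $f'\ge-K$. The function~$f$ is dissipative and grows like~$|u|^p$; the precise hypotheses are listed in Section~\ref{s2.2}. The solutions define a random dynamical system (RDS) $\varphi_t^{\e,\omega}$ in $H=L^2(D,\R^k)$ over the Wiener shift~$\theta_t$.

Shirikyan and Zelik~\cite[Theorem~4.1]{SZ13} considered this problem with $p\le\frac n{n-2}$ for $n\ge3$, with $h\in H^2\cap H_0^1$, and with an $H^3$-valued noise. They constructed exponential attractors~$\MM_\omega^\e$ with some rate of attraction and some deterministic bound for the dimension, such that $\MM_\omega^0$ is non-random and $\e\mapsto\MM_\omega^\e$ is H\"older continuous with some exponent. Existence theorems in Banach spaces and for other equations were obtained later; see, for instance, \cite{CS17,Zho17}. We are not aware of a general construction, random or deterministic, that gives Lipschitz dependence on a parameter.

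Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Dirichlet Laplacian in~$H$, and set
\begin{equation}\label{1.3}
d_\beta=\frac1\beta\sum_{m\ge1}(K+\beta-\nu\lambda_m)_+,\qquad\beta>0.
\end{equation}
The next two theorems hold for all $n$ and~$p$ and for any $h\in H$.

\begin{mta}
Let $\beta>0$ and $d>\max\{d_\beta,2\}$. There are random compact sets $\MM_\omega^\e\subset H$ which, with probability~$1$, have the following properties for all $\e\in[-1,1]$.

\smallskip\noindent
{\sl Semi-invariance.} $\varphi_t^{\e,\omega}(\MM_\omega^\e)\subset\MM_{\theta_t\omega}^\e$ for $t\ge0$.

\smallskip\noindent
{\sl Attraction with rate~$\beta$.} For each ball $B\subset H$ there is a deterministic constant~$C(B)$ such that
$$
\dist\bigl(\varphi_t^{\e,\omega}(u),\MM_{\theta_t\omega}^\e\bigr)\le C(B)\,e^{-\beta t}\min\{1,\dist(u,\MM_\omega^\e)\},\qquad u\in B,\quad t\ge0.
$$
{\sl Dimension.} $\dim_f\MM_\omega^\e\le d$ for $\e\ne0$, and $\dim_f\MM_\omega^0\le d+1$.
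\end{mta}

\begin{mtb}
The sets in Theorem~A can be chosen so that $\MM_\omega^0$ does not depend on~$\omega$ and the symmetric Hausdorff distance satisfies
$$
\dist^s(\MM_\omega^{\e_1},\MM_\omega^{\e_2})\le P_\omega|\e_1-\e_2|,\qquad \e_1,\e_2\in[-1,1],
$$
where all moments of the random variable~$P_\omega$ are finite.
\end{mtb}

Both bounds are attained by linear equations (Proposition~\ref{p4.3}). No exponent larger than one is possible in Theorem~B, even with $\e_2=0$. For $a=\nu I$ and $f(u)=-Ku$ with $K\le0$, every exponential attractor with rate~$\beta$ has dimension at least~$d_\beta$. By Weyl's law, $d_\beta\sim c_nk|D|(\beta/\nu)^{n/2}$ as $\beta\to\infty$, whatever~$K$ is, so the bound is also asymptotically sharp in each class with $K>0$.

The infimum of~$d_\beta$ over~$\beta$ is the Lyapunov (Kaplan--Yorke) dimension associated with the exponents $K-\nu\lambda_m$. Bounds of this type are classically derived from the contraction of volumes, which requires a differentiable flow; see~\cite{Tem97}, and~\cite{EFN94} for exponential attractors. For deterministic systems with supercritical~$f$, exponential attractors were constructed in~\cite{KSZ22} under an additional convexity assumption. Finite-dimensionality of the global attractor for non-smooth monotone nonlinearities was established in~\cite{PPZ26}. Kasyanov~\cite{Kas26} derived it from the energy inequality for differences of solutions alone, with a bound of the correct order $(K/\nu)^{n/2}$. Lemma~\ref{l3.1} below starts from the same inequality and, by a different argument, recovers the Lyapunov dimension itself.

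The proofs have three ingredients. The first is that lemma, which rests on the positive definiteness of the Gaussian kernel. The second is a modification of the method of iterated coverings of~\cite{EFNT94,EMZ05,SZ13}. At each step we cover the image of a neighbourhood of \emph{all} points chosen so far, and we attach every new point to an earlier one by a Lipschitz curve parametrised by~$\e$. Two systems are then compared only over a bounded time. The third is a pathwise Lipschitz estimate for solutions with respect to~$\e$. To obtain it for large~$p$, we average the noise over a time scale that depends on the size of the solution at the given point.

Some questions remain open. We do not know whether the number~$2$ in Theorem~A, or the additional unit at $\e=0$, can be removed, nor whether $d_\beta$ is attained for every $K>0$ at a fixed rate. All distances are measured in~$H$, and we do not claim that the attractors are adapted to the filtration of the noise.

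\medskip
Section~\ref{s2} contains the definitions and hypotheses. The abstract construction is carried out in Section~\ref{s3} and is applied to~\eqref{1.1} in Section~\ref{s4}. Two auxiliary facts about the Wiener process are proved in the Appendix.

\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product in~$H$, $B(x,r)$ for a closed ball, $B(r)=B(0,r)$, and $\OO_r(A)$ for the closed $r$-neighbourhood of a set~$A$. We set $\dist(A,A')=\sup_{x\in A}\dist(x,A')$ and denote by~$\dist^s$ its symmetrisation. The least number of closed balls of radius~$r$ covering~$A$ is $\NN(A,r)$, and
$$
\dim_fA=\limsup_{r\to0}\frac{\ln\NN(A,r)}{\ln(1/r)}.
$$
Throughout, $Y=[-1,1]$. Elements of the space $C(Y,H)$, endowed with the supremum norm, are called \emph{curves}. For a set of curves~$\aA$, we write $\aA^\e=\{g(\e):g\in\aA\}$. The letters $c$ and~$C$ denote positive deterministic constants that may change from line to line.

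\section{Preliminaries}
\label{s2}
\subsection{Random exponential attractors}
\label{s2.1}
Let $\zeta$ be a two-sided Wiener process, not identically zero, in a separable Banach space~$E$. We realise it on the canonical space $(\Omega,\FF,\IP)$ of continuous paths $\omega:\R\to E$ with $\omega(0)=0$, where $\FF$ is completed, and set $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. A set $\Omega_*\subset\Omega$ is \emph{invariant} if $\theta_t\Omega_*=\Omega_*$ for all~$t$.

By an RDS in a separable Hilbert space~$H$ we mean a measurable map $(t,\omega,u)\mapsto\varphi_t^\omega(u)$, continuous in $(t,u)\in\R_+\times H$, such that $\varphi_0^\omega$ is the identity and $\varphi_{t+s}^\omega=\varphi_t^{\theta_s\omega}\circ\varphi_s^\omega$. A family of non-empty compact sets~$\MM_\omega$ is a \emph{random compact set} if $\omega\mapsto\dist(u,\MM_\omega)$ is measurable for each $u\in H$. We use the following notion from~\cite{SZ13}.

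\begin{definition}\label{d2.1}
A random compact set $\MM_\omega$ is an \emph{exponential attractor with rate $\beta>0$} if, for almost every~$\omega$, it has finite fractal dimension, the map $t\mapsto\MM_{\theta_t\omega}$ is locally H\"older continuous for~$\dist^s$, and
$$
\varphi_t^\omega(\MM_\omega)\subset\MM_{\theta_t\omega},\qquad
\dist\bigl(\varphi_t^\omega(B),\MM_{\theta_t\omega}\bigr)\le C(B)e^{-\beta t}
$$
for all $t\ge0$ and all balls $B\subset H$, with a deterministic constant~$C(B)$.
\end{definition}

\subsection{The reaction--diffusion system}
\label{s2.2}
We assume that $h\in H=L^2(D,\R^k)$, $f\in C^1(\R^k,\R^k)$, and that there are $\nu>0$, $K\in\R$, and $p\ge1$ such that, for all $u,\xi\in\R^k$,
\begin{gather}
\langle a\xi,\xi\rangle\ge\nu|\xi|^2,\qquad \langle f'(u)\xi,\xi\rangle\ge-K|\xi|^2,\label{2.1}\\
\langle f(u),u\rangle\ge c_f|u|^{p+1}-C(1+|u|),\qquad |f'(u)|\le C(1+|u|)^{p-1}.\label{2.2}
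\end{gather}
Here $c_f>0$ if $p>1$, while $c_f=0$ is allowed if $p=1$. Thus the sublinear nonlinearities of~\cite{SZ13} fall under the case $p=1$. Moving a constant into~$h$, we may assume that $f(0)=0$. We set $V=H_0^1(D,\R^k)$ and assume that $\zeta$ is a non-zero Wiener process in
\begin{equation}\label{2.3}
E=W^{2,p+1}(D,\R^k)\cap W_0^{1,p+1}(D,\R^k).
\end{equation}
The noise in~\cite[Theorem~4.1]{SZ13} takes values in $H^3\cap H_0^1$, which is embedded in~$E$ for the exponents~$p$ allowed there.

For $\omega\in\Omega$, we look for a solution in the form $u=v+\e\omega$, where
\begin{equation}\label{2.4}
\dot v=a\Delta u-f(u)+h,\qquad v(0)=u_0.
\end{equation}
By the Galerkin and monotonicity methods~\cite[Chapter~2]{Lio69}, for any $u_0\in H$ and $T>0$ this problem has a unique solution
$$
v\in C([0,T],H)\cap L^2(0,T;V)\cap L^{p+1}((0,T)\times D),
$$
and the energy identity holds for solutions and their differences. The formula $\varphi_t^{\e,\omega}(u_0)=u(t)$ defines an RDS for each $\e\in Y$.

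\section{Abstract results}
\label{s3}
\subsection{Covering the image of a ball}
\label{s3.1}
Let $H$ be a Hilbert space with an orthonormal basis~$\{e_m\}$, and let $\mu_1\ge\mu_2\ge\cdots$ be real numbers tending to~$-\infty$. We set
$$
\Sigma(\beta)=\sum_{m\ge1}(\mu_m+\beta)_+,\qquad d_\beta=\Sigma(\beta)/\beta.
$$
These are continuous functions of $\beta>0$. A family of maps $U_t:H\to H$, $t\ge0$, is called \emph{admissible} if $U_0$ is the identity and, for every difference $w(t)=U_t(x)-U_t(y)$, the function $\|w\|^2$ is locally absolutely continuous and
\begin{equation}\label{3.1}
\frac12\frac{d}{dt}\|w\|^2\le\sum_{m\ge1}\mu_m(w,e_m)^2\qquad\text{almost everywhere}.
\end{equation}
In particular, $U_t$ is Lipschitz continuous with constant~$e^{\mu_1t}$.

\begin{lemma}\label{l3.1}
For any admissible family, any $x\in H$, and any $r,t,\beta>0$,
$$
\NN\Bigl(U_t(B(x,r)),\,re^{-\beta t}\sqrt{2t\Sigma(\beta)+6}\,\Bigr)\le15\,e^{t\Sigma(\beta)}.
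$$
\end{lemma}

\begin{proof}
Take $x_1,\dots,x_L\in B(x,r)$ and set
$$
y_i(s)=r^{-1}e^{\beta s}U_s(x_i),\qquad w_{ij}=y_i-y_j,\qquad Z(s)=\sum_{i,j=1}^Le^{-\|w_{ij}(s)\|^2/2}.
$$
Fix $s$ and~$m$. Let $\xi$ be a standard Gaussian vector in a finite-dimensional subspace containing $e_m,y_1(s),\dots,y_L(s)$. Differentiating its characteristic function twice in the direction~$e_m$, we obtain
$$
\sum_{i,j}\bigl(1-(w_{ij},e_m)^2\bigr)e^{-\|w_{ij}\|^2/2}
=\E\,\Bigl\{(\xi,e_m)^2\Bigl|\sum_je^{\sqrt{-1}\,(\xi,y_j)}\Bigr|^2\Bigr\}\ge0.
$$
Together with~\eqref{3.1}, this gives
$$
\dot Z\ge-\sum_m(\mu_m+\beta)_+\sum_{i,j}(w_{ij},e_m)^2e^{-\|w_{ij}\|^2/2}\ge-\Sigma(\beta)Z.
$$
Since $\|w_{ij}(0)\|\le2$, it follows that $Z(t)\ge L^2e^{-2-t\Sigma(\beta)}$.

Suppose that the mutual distances of the points $U_t(x_i)$ exceed the radius in the statement. Then $Z(t)\le L+L^2e^{-3-t\Sigma(\beta)}$, and hence $L\le2e^{2+t\Sigma(\beta)}\le15e^{t\Sigma(\beta)}$. A maximal separated set provides the required covering.
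\end{proof}

\begin{corollary}\label{c3.2}
Let $b>0$ and $d>d_b$. For every sufficiently large~$T$ there are integers $q,N\ge1$ such that the number $\kappa=8^{-q}$ satisfies
\begin{equation}\label{3.2}
\tfrac18e^{-bT}\le\kappa\le e^{-bT},\qquad 4^{d+2}N\le\kappa^{-d},
\end{equation}
and $\NN\bigl(U_t(B(x,r)),\kappa r/64\bigr)\le N$ for all admissible families, all balls, and all $t\in[T,T+1]$.
\end{corollary}

\begin{proof}
Choose $b'>b$ with $\Sigma(b')<bd$ and apply the lemma with $\beta=b'$. For large~$T$ we can take $q=\lceil bT/\ln8\rceil$ and $N=\lfloor15e^{(T+1)\Sigma(b')}\rfloor$.
\end{proof}

Iterating this covering, we see that a bounded set that is strictly invariant under an admissible semigroup has fractal dimension at most $\inf_\beta d_\beta$. No differentiability is needed.

\subsection{Exponential attractor for a single map}
\label{s3.2}
The next result shows the construction in its simplest form. What matters for us is that the right-hand side of~\eqref{3.3} is proportional to the initial distance.

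\begin{proposition}\label{p3.3}
Let $\psi:H\to H$ have bounded range, and suppose that $\NN(\psi(B(x,r)),\kappa r/4)\le N$ for all balls, where $\kappa\le1/8$ and $N+1\le\kappa^{-d}$. Then the closure of~$\psi(H)$ contains a compact set~$\KK$ such that $\NN(\KK,r)\le Cr^{-d}$ for $r\le1$ and
\begin{equation}\label{3.3}
\dist(\psi^l(x),\KK)\le4\kappa^{l-1}\dist(x,\KK),\qquad x\in H,\quad l\ge1.
\end{equation}
In particular, $\psi(\KK)\subset\KK$.
\end{proposition}

\begin{proof}
Choose $x_0\in\psi(H)$ and $r_0>0$ with $\psi(H)\subset B(x_0,r_0/2)$. Set $r_i=\kappa^ir_0$ and $E_0=\{x_0\}$. Given a finite set~$E_i$, let $B_i=\OO_{r_i}(E_i)$. The set $\psi(B_i)$ contains an $r_{i+1}/2$-net of itself with at most $N\,\#E_i$ points. Let $E_{i+1}$ be the union of this net and~$E_i$. Then $\#E_i\le(N+1)^i$ and $\psi(B_i)\subset B_{i+1}$.

We claim that $\psi(B_i)\subset\OO_{r_i/2}(E_i)$. This is true for $i=0$. If it is true for~$i$, then $E_{i+1}\subset\OO_{r_i/2}(E_i)$. Hence $B_{i+1}\subset B_i$ and $\psi(B_{i+1})\subset\psi(B_i)\subset\OO_{r_{i+1}/2}(E_{i+1})$.

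Let $\KK$ be the closure of $\bigcup_iE_i$. By the claim, $E_i\subset\KK\subset\OO_{4r_i/7}(E_i)$, which gives compactness and the covering bound. If $\dist(x,\KK)\le r_i/4$, then $x\in B_i$, so that $\dist(\psi^l(x),\KK)\le r_{i+l}$. Taking $i$ as large as possible, we get~\eqref{3.3}. If $\dist(x,\KK)>r_0/4$, we use the inclusion $\psi(x)\in B_0$ instead.
\end{proof}

\subsection{Lipschitz dependence on a parameter}
\label{s3.3}
Let $\psi_j^\e:H\to H$, where $j\in\Z$ and $\e\in Y$, be continuous maps. We think of $\psi_j^\e$ as the evolution from time $j-1$ to time~$j$. Let $\aA_j$ be non-empty compact sets of curves.

\begin{condition}\label{c3.4}
There are numbers $d\ge2$, $C_0\ge1$, $\ell_j>0$ and integers $q,N\ge1$ such that $\frac12\le\ell_j/\ell_{j-1}\le2$, the number $\kappa=8^{-q}$ satisfies $4^{d+2}N\le\kappa^{-d}$, and the following holds for all $j\in\Z$ and $x\in H$.
\begin{description}
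\item[\it Covering.] $\NN\bigl(\psi_j^\e(B(x,r)),\kappa r/64\bigr)\le N$ for $\e\in Y$ and $r>0$.
\item[\it Lipschitz continuity.] The curve $\e\mapsto\psi_j^\e(x)$ and all curves in~$\aA_j$ are $\ell_j$-Lipschitz.
\item[\it Attraction for $\e=0$.] $\dist(\psi_j^0(x),\aA_j^0)\le\frac\kappa{64}\dist(x,\aA_{j-1}^0)$.
\item[\it Entropy.] $\NN(\aA_j^\e,\ell_jr)\le C_0|\e|^{-2d}r^{-d}$ for $\e\ne0$ and $0<r\le1$.
\end{description}
\end{condition}

\begin{theorem}\label{t3.5}
Under Condition~\ref{c3.4}, there are compact sets of curves $\MM_j\supset\aA_j$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\MM_j^0=\aA_j^0$. The curves in~$\MM_j$ are $100\ell_j$-Lipschitz and take values in the closed convex hull of $\bigcup_{\e\in Y}\bigl(\aA_j^\e\cup\psi_j^\e(H)\bigr)$.
\item[\rm(b)] For all $x\in H$, $\e\in Y$, and $l\ge1$,
\begin{equation}\label{3.4}
\dist\bigl(\psi_{j+l}^\e\circ\dots\circ\psi_{j+1}^\e(x),\MM_{j+l}^\e\bigr)\le32\,(2\kappa)^l\dist(x,\MM_j^\e).
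\end{equation}
In particular, $\psi_{j+1}^\e(\MM_j^\e)\subset\MM_{j+1}^\e$.
\item[\rm(c)] $\dim_f\MM_j^\e\le d$ for $\e\ne0$.
\item[\rm(d)] There is an increasing family of compact sets of curves $\MM_{j,s}$, $0\le s\le1$, such that $\MM_{j,0}=\aA_j$, $\MM_{j,1}=\MM_j$, and $\dist^s(\MM_{j,s},\MM_{j,s'})\le12\ell_j|s-s'|$ in $C(Y,H)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $i\in\Z$, set $\delta_i=8^{-i}$ and $r_i(j)=20\ell_j\delta_i$. We construct sets of curves~$\TT_i(j)$ by induction on the \emph{level}~$i$, for all~$j$ at once, starting from $\TT_i(j)=\aA_j$ for $i\le0$. Put
$$
B_i^\e(j)=\{x\in H:\dist(x,\TT_i^\e(j))<r_i(j)\}.
$$
We abbreviate $r_i=r_i(j)$ and $r_i'=r_i(j-1)$, so that $r_{i-q}'\le2r_i/\kappa$. The following properties will hold at every level.
\begin{itemize}
\item[(P1)] $\TT_i(j)$ is compact, its curves are $100\ell_j$-Lipschitz, and $\TT_i^0(j)=\aA_j^0$.
\item[(P2)] $\TT_{i-1}(j)\subset\TT_i(j)\subset\OO_{r_{i-1}/2}(\TT_{i-1}(j))$ in $C(Y,H)$. Consequently, $B_i^\e(j)\subset B_{i-1}^\e(j)$.
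\item[(P3)] For any $\e\in Y$ and $x\in\psi_j^\e(B_{i-q}^\e(j-1))$ there is $g\in\TT_i(j)$ whose restriction to $Y\cap[\e-\delta_i,\e+\delta_i]$ is $\ell_j$-Lipschitz and takes values in $B(x,r_i/2)$.
\end{itemize}

{\it Step 1: Small values of the parameter.}
Suppose that (P1) holds at level $i-q$ and that $|\e|\le3\delta_i$. We show that (P3) holds for this~$\e$ with some $g\in\aA_j$. If $y\in B_{i-q}^\e(j-1)$, then
$$
\dist(y,\aA_{j-1}^0)\le r_{i-q}'+15r_i'\le3r_{i-q}'\le6r_i/\kappa.
$$
Hence there is $g\in\aA_j$ with $\|\psi_j^0(y)-g(0)\|\le6r_i/64$. For $|\e'|\le4\delta_i$ we obtain
\begin{equation}\label{3.5}
\|\psi_j^\e(y)-g(\e')\|\le\tfrac6{64}r_i+7\ell_j\delta_i<r_i/2,
\end{equation}
as required. In particular, (P1)--(P3) hold for all $i\le0$.

\smallskip
{\it Step 2: New points.}
Let $i\ge1$, and suppose that the lower levels have been constructed. For each~$\eta$ in the finite set $Y_i=\{\eta\in Y\cap\delta_i\Z:|\eta|\ge3\delta_i\}$, let
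$$
X_i^\eta(j)=\bigcup_{\e\in Y,\ |\e-\eta|\le\delta_i}\psi_j^\e\bigl(B_{i-q}^\e(j-1)\bigr).
$$
By (P1), the sets $B_{i-q}^\e(j-1)$ in this union lie within distance $r_{i-q}'+5r_i'\le2r_{i-q}'$ of $\TT_{i-q}^\eta(j-1)$. A covering of the latter set by $L$ balls of radius~$r_{i-q}'$ thus yields a covering of all of them by $L$ balls of radius $6r_i/\kappa$. By Condition~\ref{c3.4}, the set $X_i^\eta(j)$ is then covered by $NL$ balls of radius $\frac6{64}r_i+\ell_j\delta_i<r_i/4$.

Let $E_i^\eta(j)\subset X_i^\eta(j)$ be an $r_i/2$-net of $X_i^\eta(j)$ whose mutual distances exceed~$r_i/2$. Each of the above balls contains at most one of its points, so that
\begin{equation}\label{3.6}
\#E_i^\eta(j)\le N\,\NN\bigl(\TT_{i-q}^\eta(j-1),r_{i-q}'\bigr).
\end{equation}

{\it Step 3: New curves.}
Let $x\in E_i^\eta(j)$. By (P2) at level $i-q$, we have $x\in\psi_j^\e(B_{i-1-q}^\e(j-1))$ for some~$\e$ with $|\e-\eta|\le\delta_i$. Since $\delta_{i-1}=8\delta_i$, property (P3) at level $i-1$ gives a curve $g\in\TT_{i-1}(j)$ such that
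\begin{equation}\label{3.7}
\text{$g$ is $\ell_j$-Lipschitz and $\|g-x\|\le r_{i-1}/2$ on $J=Y\cap[\eta-3\delta_i,\eta+3\delta_i]$}.
\end{equation}
Fix one such curve and call it the \emph{parent} of~$(x,\eta)$. Define
\begin{equation}\label{3.8}
g_\sigma(\e)=g(\e)+\sigma\chi(\e)\bigl(x-g(\e)\bigr),\qquad
\chi(\e)=\min\bigl\{1,(3-|\e-\eta|/\delta_i)_+\bigr\}.
\end{equation}
Let $\TT_i(j)$ be the union of $\TT_{i-1}(j)$ and the finitely many segments $\{g_\sigma:0\le\sigma\le1\}$ corresponding to $\eta\in Y_i$ and $x\in E_i^\eta(j)$.

On~$J$, the Lipschitz constant of~$g_\sigma$ is at most $\ell_j+r_{i-1}/(2\delta_i)=81\ell_j$, and outside~$J$ we have $g_\sigma=g$. Moreover, $\chi(0)=0$ because $|\eta|\ge3\delta_i$. This proves (P1), and (P2) follows from~\eqref{3.7}.

By Step~1, it suffices to check (P3) for $|\e|>3\delta_i$. In this case there is $\eta\in Y_i$ with $|\e-\eta|\le\delta_i$. The point considered in (P3) belongs to $X_i^\eta(j)$, so it lies within $r_i/2$ of some $x'\in E_i^\eta(j)$. The curve~$g_1$ associated with $(x',\eta)$ equals~$x'$ on $Y\cap[\eta-2\delta_i,\eta+2\delta_i]$ and therefore has the required property. The induction is complete.

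\smallskip
{\it Step 4: Proof of (a), (b), and (d).}
Let $\MM_j$ be the closure of $\bigcup_i\TT_i(j)$. By (P2),
\begin{equation}\label{3.9}
\TT_i(j)\subset\MM_j\subset\OO_{4r_i/7}(\TT_i(j)),\qquad i\in\Z.
\end{equation}
Thus $\MM_j$ is compact, and (a) follows from (P1) and~\eqref{3.8}.

By (P3), $\psi_{j+1}^\e(B_i^\e(j))\subset B_{i+q}^\e(j+1)$. If $\dist(x,\MM_j^\e)\le r_i(j)/4$, then $x\in B_i^\e(j)$ by~\eqref{3.9}, and the left-hand side of~\eqref{3.4} is at most $r_{i+lq}(j+l)\le(2\kappa)^lr_i(j)$. Taking the largest such $i\in\Z$, or letting $i\to\infty$ if $x\in\MM_j^\e$, we obtain~(b).

For $i\ge1$ and $1-\delta_{i-1}\le s\le1-\delta_i$, let $\MM_{j,s}$ consist of $\TT_{i-1}(j)$ and the curves~\eqref{3.8} of level~$i$ with $0\le\sigma\le(s-1+\delta_{i-1})/(7\delta_i)$. The segments of level~$i$ have length at most $80\ell_j\delta_i$. Together with~\eqref{3.9}, this gives~(d).

\smallskip
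{\it Step 5: Dimension.}
We prove by induction that
\begin{equation}\label{3.10}
\NN\bigl(\TT_i^\e(j),r_i(j)\bigr)\le C_0|\e|^{-2d}\,8^{(i+q)d}\qquad\text{for $i\ge-q$, $j\in\Z$, $\e\ne0$}.
\end{equation}
For $i\le0$, this follows from the entropy assumption. Let $i\ge1$. A segment~\eqref{3.8} with $\chi(\e)=0$ adds no new value at~$\e$. Therefore $\TT_i^\e(j)$ is the union of~$\aA_j^\e$ and of segments in~$H$ corresponding to the points of $E_l^\eta(j)$, where $1\le l\le i$, $\eta\in Y_l$, and $|\e-\eta|<3\delta_l$.

For each~$l$ there are at most six such~$\eta$, and they satisfy $|\eta|\ge|\e|/2$. By~\eqref{3.6} and the induction hypothesis, $\#E_l^\eta(j)\le4^dNC_0|\e|^{-2d}8^{ld}$. Each segment has length at most~$4r_l$ and is covered by $2\cdot8^{i-l}$ balls of radius~$r_i$. Since $d\ge2$, the left-hand side of~\eqref{3.10} does not exceed
$$
C_0|\e|^{-2d}\Bigl(8^{id}+12\cdot4^dN\sum_{l=1}^i8^{ld+i-l}\Bigr)\le C_0|\e|^{-2d}\,8^{id}\,(1+14\cdot4^dN).
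$$
The last factor is at most $4^{d+2}N\le8^{qd}$, which proves~\eqref{3.10}. Assertion~(c) follows from~\eqref{3.9} and~\eqref{3.10}.
\end{proof}

\begin{remark}\label{r3.6}
The choices in the proof can be made by a fixed rule. Fix a countable dense set $H_0\subset H$, an enumeration of $(Y\cap\mathbb Q)\times H_0$, and a dense sequence in each~$\aA_j$. The points $\psi_j^\e(y)$ with rational~$\e$, $|\e-\eta|\le\delta_i$, and $y\in H_0\cap B_{i-q}^\e(j-1)$ are dense in $X_i^\eta(j)$. To form $E_i^\eta(j)$, go through them in order and keep each point whose distance from those already kept exceeds~$r_i/2$. For a parent, take the first curve satisfying~\eqref{3.7} in the list formed by the curves~$g_1$ of level $i-1$, followed by the dense sequence of~$\aA_j$. Such a curve exists because~\eqref{3.5} is strict.

With these rules the construction commutes with shifts of the index~$j$. Furthermore, if the maps, the numbers~$\ell_j$, and the dense sequences depend measurably on~$\omega$, then induction on the level shows that all selected points and curves are measurable.
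\end{remark}

\subsection{Continuous-time RDS}
\label{s3.4}
Let $\varphi_t^{\e,\omega}$, $\e\in Y$, be a family of RDS in~$H$ over the Wiener shift.

\begin{condition}\label{c3.7}
There are an invariant set~$\Omega_*$ of full measure, a random variable $\rho:\Omega_*\to[1,\infty)$ with
\begin{equation}\label{3.11}
\rho_{\theta_t\omega}\le(1+|t|)\rho_\omega,\qquad t\in\R,
\end{equation}
a Hilbert space~$V$ continuously embedded in~$H$, and constants $\alpha\in(0,\frac12)$, $\gamma\in(0,1]$, $c,C_1,R_0,M>0$ such that the following holds for $\omega\in\Omega_*$ and $\e,\e_1,\e_2\in Y$.
\begin{description}
\item[\it Differences.] The family $\{\varphi_t^{\e,\omega},t\ge0\}$ is admissible.
\item[\it Dissipativity.] For $t\ge0$ and $u\in H$,
\begin{equation}\label{3.12}
\|\varphi_t^{\e,\omega}(u)\|\le e^{-ct}\|u\|+R_0+C_1|\e|\rho_{\theta_t\omega}^M.
\end{equation}
\item[\it Dependence on~$\e$.] For $0\le t\le1$ and $u\in H$,
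\begin{equation}\label{3.13}
\|\varphi_t^{\e_1,\omega}(u)-\varphi_t^{\e_2,\omega}(u)\|\le C_1(\rho_\omega+\|u\|)^M\,t^\alpha\,|\e_1-\e_2|.
\end{equation}
\item[\it Regularity.] For $s,t\in[0,1]$,
\begin{align}
\|\varphi_1^{\e,\omega}(u)\|_V&\le C_1(\rho_\omega+\|u\|)^M,&&u\in H,\label{3.14}\\
\|\varphi_t^{\e,\omega}(u)-\varphi_s^{\e,\omega}(u)\|&\le C_1(\rho_\omega+\|u\|_V)^M|t-s|^\gamma,&&u\in V.\label{3.15}
\end{align}
\item[\it Unperturbed system.] The semigroup $S(t)=\varphi_t^{0,\omega}$ does not depend on~$\omega$, and for each $R>0$,
\begin{equation}\label{3.16}
\|S(2+s)u-S(2)u\|\le C_Rs,\qquad u\in B(R),\quad0\le s\le1.
\end{equation}
\end{description}
\end{condition}

\begin{theorem}\label{t3.8}
Assume Condition~\ref{c3.7}, and let $\beta>0$, $d>d_\beta$, and $d\ge1/\alpha$. Then there are exponential attractors $\MM_\omega^\e$, $\e\in Y$, with rate~$\beta$, and an invariant set of full measure on which they are all semi-invariant and have the following properties.

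\smallskip
{\bf Attraction.} For each ball $B\subset H$ there is $C(B)$, independent of $\e$ and~$\omega$, such that
\begin{equation}\label{3.17}
\dist\bigl(\varphi_t^{\e,\omega}(u),\MM_{\theta_t\omega}^\e\bigr)\le C(B)e^{-\beta t}\min\{1,\dist(u,\MM_\omega^\e)\},\quad u\in B,\ t\ge0.
\end{equation}

{\bf Dimension.} We have $\dim_f\MM_\omega^\e\le d$ for $\e\ne0$. The set $\MM_\omega^0$ does not depend on~$\omega$, and its dimension is at most $d+1$.

\smallskip
{\bf Continuity.} There are constants $C$ and~$M'$ such that, for $\e_1,\e_2\in Y$ and $s,t\in[-1,1]$,
\begin{equation}\label{3.18}
\dist^s\bigl(\MM_{\theta_t\omega}^{\e_1},\MM_{\theta_s\omega}^{\e_2}\bigr)\le C\rho_\omega^{M'}\bigl(|\e_1-\e_2|+|t-s|^\gamma\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $b_2>b_1>\beta$ such that $d_{b_1}<d$ and $d_{b_2}<d$.

\smallskip
{\it Step 1: The unperturbed attractor.}
Let $\Pi$ be the radial projection onto~$B(4R_0)$; it is $1$-Lipschitz. Choose $T_0\ge2$ so large that $e^{-cT_0}\le1/4$ and Corollary~\ref{c3.2} applies with $b=b_2$ and $T=T_0$. By~\eqref{3.12}, $S(t)$ maps $B(4R_0)$ into~$B(2R_0)$ for $t\ge T_0$. Proposition~\ref{p3.3}, applied to $\psi=S(T_0)\circ\Pi$, gives a compact set $\KK\subset B(2R_0)$ with $S(T_0)\KK\subset\KK$. Define
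$$
\MM_*=\bigcup_{t\ge2}S(t)\KK=\bigcup_{2\le t\le2+T_0}S(t)\KK\subset B(3R_0).
$$
By~\eqref{3.16}, this is a Lipschitz image of $[2,2+T_0]\times\KK$. It is therefore compact, and $\dim_f\MM_*\le d+1$. We claim that
\begin{equation}\label{3.19}
\dist(S(t)x,\MM_*)\le Ce^{-b_2t}\dist(x,\MM_*),\qquad x\in B(4R_0),\quad t\ge0.
\end{equation}
For bounded~$t$, this follows from semi-invariance and the Lipschitz continuity of~$S(t)$. For large~$t$, let $S(s)y$, with $y\in\KK$ and $2\le s\le2+T_0$, be a point of~$\MM_*$ nearest to~$x$. Then $x'=S(3T_0-s)x$ belongs to $B(2R_0)$, and $\dist(x',\KK)\le C\dist(x,\MM_*)$. We apply~\eqref{3.3} to~$x'$, and then a map $S(t')$ with $2\le t'\le2+T_0$, to obtain~\eqref{3.19}.

\smallskip
{\it Step 2: Finite approximations of~$\KK$.}
For $i\ge0$, choose a $2^{-i}$-net $F_i\subset\KK$ with $\#F_i\le C2^{id}$. To each sequence $y_i\in F_i$ with $\|y_i-y_{i+1}\|\le2^{1-i}$, associate the curve~$y$ that equals~$y_i$ at $\e=\pm2^{-i}$, is linear between consecutive points of this form, and equals $\lim y_i$ at $\e=0$. These curves are $4$-Lipschitz and form a compact set. They take values in~$B(2R_0)$, and their values at zero fill~$\KK$. Let $\GG$ be the set of curves $\e\mapsto S(2)y(\e)$. It is compact, its curves are uniformly Lipschitz and uniformly bounded in~$V$, and
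\begin{equation}\label{3.20}
\GG^\e\subset B(3R_0),\qquad\GG^0=S(2)\KK,\qquad\#\GG^\e\le C|\e|^{-2d}\quad\text{for $\e\ne0$}.
\end{equation}

{\it Step 3: Reduction to discrete time.}
Let $T\ge T_0$ be a large integer, and let $q$, $N$, $\kappa$ be given by Corollary~\ref{c3.2} with $b=b_1$. We require that
\begin{equation}\label{3.21}
Ce^{-b_2T}\le\kappa/64,\qquad2\kappa\le e^{-\beta(T+1)},\qquad2e^{-cT}(T+2)^M\le1,
\end{equation}
where $C$ is the constant in~\eqref{3.19}. This is possible by~\eqref{3.2}. Let $t_j=t_j(\omega)$ be the random times of Lemma~\ref{l5.1}, so that $T\le t_j-t_{j-1}\le T+1$. We restrict~$\Omega_*$ to the invariant set on which they are defined, fix $\omega\in\Omega_*$, and write
$$
\varphi^\e(t,s)=\varphi_{t-s}^{\e,\theta_s\omega},\qquad\rho_j=\rho_{\theta_{t_j}\omega},\qquad\BB_j^\e=B\bigl(4R_0+2C_1|\e|\rho_j^M\bigr).
$$
Let $\Pi_j^\e$ be the radial projection onto~$\BB_j^\e$. It is $1$-Lipschitz in the point and $2C_1\rho_j^M$-Lipschitz in~$\e$. Set
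\begin{align*}
\psi_j^\e&=\varphi^\e(t_j,t_{j-1})\circ\Pi_{j-1}^\e,\\
\aA_j&=\bigl\{\e\mapsto\varphi^\e(t_j,s)g(\e):\ g\in\GG,\ t_{j-1}\le s\le t_j\bigr\}.
\end{align*}
It follows from \eqref{3.11}, \eqref{3.12}, \eqref{3.20}, and~\eqref{3.21} that
\begin{equation}\label{3.22}
\psi_j^\e(H)\cup\aA_j^\e\subset\BB_j^\e,\qquad\aA_j^0=\MM_*.
\end{equation}

We call a quantity \emph{moderate} if it is at most $C\rho_j^{M'}$ with some deterministic $C$ and~$M'$. Dividing a time interval of length at most $T+1$ into pieces of length at most one and using \eqref{3.11}--\eqref{3.14}, we see that the Lipschitz constants of the curves $\e\mapsto\psi_j^\e(x)$ and of the curves in~$\aA_j$ are moderate. So are the $V$-norms of their values, except possibly for the curves in~$\aA_j$ with $s>t_j-1$; these will be treated separately in Step~6. For $y\in\GG^\e$ and $0\le s'-s\le1$, inequalities~\eqref{3.13} and~\eqref{3.16} give
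\begin{equation}\label{3.23}
\|\varphi^\e(s',s)y-y\|\le C\rho_{\theta_s\omega}^M(s'-s)^\alpha.
\end{equation}
Hence $s\mapsto\varphi^\e(t_j,s)y$ is $\alpha$-H\"older on $[t_{j-1},t_j]$, with a moderate constant~$L_j$ independent of $\e$ and~$y$. In particular, $\aA_j$ is compact. Since $d\ge1/\alpha$, we also get
$$
\NN\bigl(\aA_j^\e,L_j(T+1)^\alpha r\bigr)\le2r^{-d}\,\#\GG^\e,\qquad0<r\le1,\quad\e\ne0.
$$

Now take $\ell_j=C\sup_{i\in\Z}2^{-|i-j|}\rho_i^{M'}$ with sufficiently large $C$ and~$M'$. Then $\frac12\le\ell_j/\ell_{j-1}\le2$, and $\ell_j$ is moderate by~\eqref{3.11}. The Lipschitz and entropy assumptions of Condition~\ref{c3.4} have just been checked. The covering assumption follows from Corollary~\ref{c3.2}. The attraction for $\e=0$ follows from \eqref{3.19} and~\eqref{3.21}, because $\Pi_{j-1}^0=\Pi$ fixes the points of~$\MM_*$.

Let $\MM_j$ and~$\MM_{j,s}$ be the sets of Theorem~\ref{t3.5}, constructed as in Remark~\ref{r3.6}. As a dense sequence in~$\aA_j$ we use a fixed dense sequence in~$\GG$ and the times dividing $[t_{j-1},t_j]$ in rational ratios.

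\smallskip
{\it Step 4: Definition, semi-invariance, and dimension.}
For $t_j\le t\le t_{j+1}$, set $\sigma(t)=(t-t_j)/(t_{j+1}-t_j)$ and
\begin{equation}\label{3.24}
\MM^\e(t)=\varphi^\e(t,t_j)\,\Pi_j^\e\Bigl(\psi_j^\e(\MM_{j-1}^\e)\cup\MM_{j,\sigma(t)}^\e\Bigr)\ \cup\bigcup_{t_j\le s\le t}\varphi^\e(t,s)\,\GG^\e.
\end{equation}
By~\eqref{3.22} and Theorem~\ref{t3.5}, the two definitions at a point~$t_j$ agree, and
\begin{equation}\label{3.25}
\MM^\e(t_j)=\psi_j^\e(\MM_{j-1}^\e)\cup\aA_j^\e\subset\MM_j^\e.
\end{equation}
The sets $\MM^\e(t)$ are compact. Since $\MM_{j,s}$ increases with~$s$, we have $\varphi^\e(t,s)\MM^\e(s)\subset\MM^\e(t)$ on each interval $[t_j,t_{j+1}]$, and hence for all $s\le t$.

Define $\MM_\omega^\e=\MM^\e(0)$ for $\omega\in\Omega_*$, and $\MM_\omega^\e=\MM_*$ otherwise. By Remark~\ref{r3.6}, this is the closure of countably many random points, and so it is a random compact set. Replacing $\omega$ by~$\theta_t\omega$ only translates and relabels the times~$t_j$. The same remark therefore shows that $\MM_{\theta_t\omega}^\e=\MM^\e(t)$, which proves semi-invariance.

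For $\e=0$, formula~\eqref{3.24} becomes
$$
\MM^0(t)=S(t-t_j)\MM_*\cup\bigcup_{0\le s\le t-t_j}S(2+s)\KK=\MM_*.
$$
For $\e\ne0$, the first set in~\eqref{3.24} lies in a Lipschitz image of~$\MM_j^\e$. By~\eqref{3.20} and~\eqref{3.23}, the second is a finite union of $\alpha$-H\"older paths. Thus $\dim_f\MM^\e(t)\le d$.

\smallskip
{\it Step 5: Attraction.}
Let $u\in B$, $u(t)=\varphi^\e(t,0)u$, and $\phi(t)=\dist(u(t),\MM^\e(t))$. Semi-invariance gives
\begin{equation}\label{3.26}
\phi(t)\le e^{\mu_1(t-s)}\phi(s),\qquad0\le s\le t.
\end{equation}
By~\eqref{3.12}, there is a deterministic $T(B)\ge0$ such that $u(t_i)\in\BB_i^\e$, and hence $u(t_{i+1})=\psi_{i+1}^\e(u(t_i))$, whenever $t_i\ge T(B)$. Let $t_j$ be the first such time; then $t_j\le T(B)+T+1$. Using \eqref{3.25}, \eqref{3.4}, and~\eqref{3.21}, we obtain
$$
\phi(t_{j+l+1})\le C\dist\bigl(u(t_{j+l}),\MM_{j+l}^\e\bigr)\le Ce^{-\beta(T+1)l}\phi(t_j).
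$$
Together with~\eqref{3.26}, this yields $\phi(t)\le C(B)e^{-\beta t}\phi(0)$. Since $\GG^\e\subset\MM^\e(0)$, we have $\phi(0)\le\|u\|+3R_0$, and~\eqref{3.17} follows.

\smallskip
{\it Step 6: Continuity.}
By Theorem~\ref{t3.5}(a) and~\eqref{3.13}, the set~\eqref{3.24} consists of the values at~$\e$ of a family of curves with a moderate Lipschitz constant. This proves~\eqref{3.18} for $s=t$.

It remains to prove H\"older continuity in time on each interval $[t_j,t_{j+1}]$. Here we use, in addition to~\eqref{3.14}, the bound
\begin{equation}\label{3.27}
\|\varphi_t^{\e,\omega}(u)\|_V\le C_1(\rho_\omega+\|u\|_V)^M,\qquad u\in V,\quad0\le t\le1,
\end{equation}
which we include in the regularity part of Condition~\ref{c3.7}. It covers the curves set aside in Step~3. Thus all the sets $\aA_j^\e$ and $\psi_j^\e(H)$ lie in a ball of~$V$ of moderate radius centred at zero. This ball is convex and closed in~$H$, so by Theorem~\ref{t3.5}(a) it also contains $\MM_j^\e$ and $\Pi_j^\e(\MM_j^\e)$. By \eqref{3.14} and~\eqref{3.15}, all trajectories occurring in~\eqref{3.24} are $\gamma$-H\"older in time with a moderate constant. Combining this with Theorem~\ref{t3.5}(d), we obtain~\eqref{3.18}.
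\end{proof}

\section{Application to the reaction--diffusion system}
\label{s4}
\subsection{The main result}
The following theorem contains Theorems~A and~B.

\begin{theorem}\label{t4.1}
Assume the hypotheses of Section~\ref{s2.2}. Let $\beta>0$ and $d>\max\{d_\beta,2\}$, where $d_\beta$ is defined by~\eqref{1.3}. Then the RDS generated by \eqref{1.1}, \eqref{1.2} have exponential attractors $\MM_\omega^\e$, $\e\in[-1,1]$, with all the properties stated in Theorem~\ref{t3.8}. The random variable~$\rho$ in~\eqref{3.18} has finite moments of all orders.
\end{theorem}

We shall verify Condition~\ref{c3.7}, including~\eqref{3.27}, with $\mu_m=K-\nu\lambda_m$ and with the Dirichlet eigenfunctions as~$e_m$. Since $d>2$, we can fix~$\alpha$ such that
\begin{equation}\label{4.1}
\frac1d\le\alpha<\frac12,\qquad(p-1)\Bigl(\frac12-\alpha\Bigr)\le\frac1{n+1}.
\end{equation}
For a compact interval~$I$ and $\omega\in\Omega$, define
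$$
\Theta_I(x)=\sup\frac{|\omega(t,x)-\omega(s,x)|}{|t-s|^\alpha},\qquad
\Theta_I'(x)=\sup\frac{|\nabla\omega(t,x)-\nabla\omega(s,x)|}{|t-s|^\alpha},
$$
where the suprema are taken over distinct rational $s,t\in I$. Set
\begin{gather}
[\omega]_I=1+\sup_{s,t\in I}\|\omega(t)-\omega(s)\|_E+\|\Theta_I\|_{L^{p+1}}+\|\Theta_I'\|_{L^{p+1}},\notag\\
\rho_\omega=\sup_{s\in\R}\,(1+|s|)^{-1}[\omega]_{[s,s+1]}.\label{4.2}
\end{gather}
By Lemma~\ref{l5.2}, $\rho$ satisfies~\eqref{3.11} and has finite moments. In particular, $\Omega_*=\{\rho<\infty\}$ is an invariant set of full measure.

\subsection{Proof of Theorem~\ref{t4.1}}
By~\eqref{2.1}, the difference~$w$ of two solutions with the same $\e$ and~$\omega$ satisfies
\begin{equation}\label{4.3}
\frac12\frac d{dt}\|w\|^2\le K\|w\|^2-\nu\|\nabla w\|^2,
\end{equation}
which is~\eqref{3.1}. In what follows, $\omega\in\Omega_*$, $z=\e\omega$, $u=v+z$, and $Q=\rho_\omega^{p+1}+\|u_0\|^2$.

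\smallskip
{\it Step 1: Dissipativity.}
Multiply~\eqref{2.4} by $v=u-z$. Using \eqref{2.1}, \eqref{2.2}, and the inequalities of Young and Poincar\'e, we obtain
\begin{equation}\label{4.4}
\frac d{dt}\|v\|^2+c\bigl(\|v\|^2+\|\nabla v\|^2+\|v\|_{L^{p+1}}^{p+1}\bigr)\le C\bigl(1+\|z\|_E^{p+1}\bigr).
\end{equation}
Since $|\e|^{(p+1)/2}\le|\e|$, it follows that
$$
\|u(t)\|\le e^{-ct}\|u_0\|+C+C|\e|\rho_\omega^{(p+1)/2},\qquad0\le t\le1.
$$
We iterate this over consecutive unit intervals and use $\rho_{\theta_i\omega}\le(1+t-i)\rho_{\theta_t\omega}$ for $i\le t$. This gives~\eqref{3.12}.

\smallskip
{\it Step 2: Regularity.}
Since $f(0)=0$, integration by parts and~\eqref{2.1} give
$$
(f(u),\Delta v)=(f(u),\Delta u)-(f(u),\Delta z)\le K\|\nabla u\|^2+\|f(u)\|_{L^{(p+1)/p}}\|\Delta z\|_{L^{p+1}}.
$$
Multiplying~\eqref{2.4} by~$-\Delta v$, we therefore get
$$
\frac d{dt}\|\nabla v\|^2+\nu\|\Delta v\|^2\le C\bigl(1+\|\nabla v\|^2+\|v\|_{L^{p+1}}^{p+1}+\|z\|_E^{p+1}\bigr).
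$$
This computation is made for the Galerkin approximations of~$v$ in the basis~$\{e_m\}$, for which $u(t)\in E$, and the resulting bounds pass to the limit. Together with~\eqref{4.4}, it yields
\begin{equation}\label{4.5}
\sup_{0<t\le1}t\|\nabla v\|^2+\int_0^1\bigl(\|\nabla v\|^2+\|v\|_{L^{p+1}}^{p+1}+t\|\Delta v\|^2\bigr)dt\le CQ.
\end{equation}
This proves~\eqref{3.14}. If $u_0\in V$, the same estimate holds without the weights~$t$ and with $Q+\|u_0\|_V^2$ in place of~$Q$, which proves~\eqref{3.27}.

In the latter case, equation~\eqref{2.4} also bounds $\dot v$ in $L^{(p+1)/p}((0,1)\times D)$. Hence $v$ is H\"older continuous with exponent $1/(p+1)$ as a function with values in~$L^1$. The Nash inequality
\begin{equation}\label{4.6}
\|w\|^{1+2/n}\le C\|\nabla w\|\,\|w\|_{L^1}^{2/n},\qquad w\in V,
\end{equation}
now gives~\eqref{3.15} with $\gamma=\min\bigl\{\alpha,\frac2{(n+2)(p+1)}\bigr\}$.

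\smallskip
{\it Step 3: The unperturbed system.}
Inequality~\eqref{3.16} is a form of the smoothing property established in~\cite{KSZ22}; we give a short proof. Let $u(t)=S(t)u_0$ with $u_0\in B(R)$, and set $w(t)=e^{-Kt}(u(t+s)-u(t))$. By~\eqref{4.3}, $\|w\|$ does not increase. If $w(2)\ne0$, then \eqref{4.3} and~\eqref{4.6} give
$$
\frac d{dt}\|w\|^{-4/n}\ge c\,\|w\|_{L^1}^{-4/n}\qquad\text{on $[1,2]$}.
$$
Integrating and using Jensen's inequality, we find that
$$
\|w(2)\|\le C\int_1^2\|w\|_{L^1}dt\le Cs\int_1^3\|\dot u\|_{L^1}dt.
$$
By Step~2, the last integral is bounded in terms of~$R$. This proves~\eqref{3.16}.

\smallskip
It remains to verify~\eqref{3.13}. This is the content of the next proposition, which completes the proof of Theorem~\ref{t4.1}.

\begin{proposition}\label{p4.2}
Let $u_1,u_2$ be the solutions with parameters $\e_1,\e_2\in Y$ and with the same $\omega\in\Omega_*$ and $u_0\in H$. Then
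$$
\|u_1(t)-u_2(t)\|\le CQ\,t^\alpha\,|\e_1-\e_2|,\qquad0\le t\le1.
$$
\end{proposition}

\begin{proof}
A direct energy estimate would involve the $L^2$ norm of $|u_i|^{p-1}\omega$, which is not controlled by~\eqref{4.5} for large~$p$. We therefore subtract from $u_1-u_2$ only that part of the noise which oscillates faster than the local reaction rate.

\smallskip
{\it Step 1: A local time scale.}
Write $\Theta=\Theta_{[0,1]}$, $\Theta'=\Theta'_{[0,1]}$, and $v_i=u_i-\e_i\omega$. The function~$\Theta$ is the increasing limit of finite maxima of functions in $W_0^{1,p+1}$ whose gradients are bounded pointwise by~$\Theta'$. Hence $\Theta\in W_0^{1,p+1}$ and $|\nabla\Theta|\le\Theta'$. By the Sobolev embedding,
\begin{equation}\label{4.7}
\|\Theta\|_{L^{(p+1)(n+1)/n}}\le C\rho_\omega.
\end{equation}
We use the version of~$\omega$ that is H\"older continuous in $t\in[0,1]$ for almost every~$x$ and, within this proof, redefine it as zero for $t<0$. Set
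$$
R=\bigl(1+\Theta^2+|v_1|^2+|v_2|^2\bigr)^{1/2},\qquad\tau=R^{1-p}\le1.
$$
By~\eqref{4.5}, the integral of $R^{p+1}$ over $(0,1)\times D$ is at most~$CQ$. The second condition in~\eqref{4.1} is equivalent to
$$
\frac n{(p+1)(n+1)}+\frac{(p-1)(1-\alpha)}{p+1}\le\frac12.
$$
H\"older's inequality and~\eqref{4.7} thus give
\begin{equation}\label{4.8}
\|\Theta\tau^{\alpha-1}\|_{L^2((0,1)\times D)}\le C\rho_\omega Q^{1/2}\le CQ.
\end{equation}

{\it Step 2: The averaged noise.}
Define
$$
G(t,\sigma,x)=\frac1\sigma\int_{t-\sigma}^t\omega(s,x)\,ds,\qquad
\bar\omega(t,x)=G(t,\tau(t,x),x),\qquad Z=\omega-\bar\omega.
$$
We have $\sigma\p_tG=\omega(t)-\omega(t-\sigma)$ and $\sigma\p_\sigma G=\omega(t-\sigma)-G$. It follows that
\begin{equation}\label{4.9}
|\omega-G|+\sigma|\p_tG|+\sigma|\p_\sigma G|\le3\Theta\min\{t,\sigma\}^\alpha,\qquad
|\nabla\omega|+|\nabla_xG|\le2t^\alpha\Theta'.
\end{equation}
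Since $|u_i|\le2R$, equation~\eqref{2.4} gives $|\dot v_i|\le C(|\Delta u_i|+|h|+R^p)$. Hence
\begin{align*}
\frac{|\p_t\tau|}\tau&\le\frac C\tau+\frac CR\bigl(|\Delta u_1|+|\Delta u_2|+|h|\bigr),\\
\frac{|\nabla\tau|}\tau&\le\frac CR\bigl(\Theta'+|\nabla v_1|+|\nabla v_2|\bigr).
\end{align*}
Using~\eqref{4.9} and the inequality $\Theta\le R$, we obtain
\begin{align}
|Z|&\le C\Theta\min\{t,\tau\}^\alpha,\label{4.10}\\
|\nabla Z|&\le Ct^\alpha\bigl(\Theta'+|\nabla v_1|+|\nabla v_2|\bigr),\label{4.11}\\
|\p_t\bar\omega|&\le C\Theta\tau^{\alpha-1}+Ct^\alpha\bigl(|\Delta u_1|+|\Delta u_2|+|h|\bigr).\label{4.12}
\end{align}

Let us justify these differentiations. By~\eqref{4.5}, $\dot v_i\in L^{(p+1)/p}((t_0,1)\times D)$ for each $t_0>0$. Thus, for almost every~$x$, the function $\tau(\cdot,x)$ is positive and locally absolutely continuous on~$(0,1]$, while $G$ is of class~$C^1$ in $(t,\sigma)$. This gives~\eqref{4.12}. Now fix $t>0$. On almost every line parallel to a coordinate axis, $\Theta$ and~$R$ are absolutely continuous, and the increments of $G(t,\sigma,\cdot)$ are bounded by the integral of~$t^\alpha\Theta'$, uniformly in~$\sigma$. So $\bar\omega(t)$ is absolutely continuous on such lines, and~\eqref{4.11} holds. Finally, $\bar\omega(t)\in H^1$ and $|\bar\omega|\le\Theta\in H_0^1$, whence $\bar\omega(t)\in V$.

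\smallskip
{\it Step 3: The energy estimate.}
Set $\delta=\e_1-\e_2$ and $W=v_1-v_2+\delta\bar\omega$, so that $u_1-u_2=W+\delta Z$. Then
$$
\dot W=a\Delta(u_1-u_2)-F\,(W+\delta Z)+\delta\,\p_t\bar\omega,\qquad
F=\int_0^1f'\bigl(su_1+(1-s)u_2\bigr)ds.
$$
The matrix~$F$ satisfies $\langle F\xi,\xi\rangle\ge-K|\xi|^2$ and $|F|\le C/\tau$. By~\eqref{4.10}, $|FZ|\le C\Theta\tau^{\alpha-1}$. On $(t_0,1)\times D$ we have $W\in L^{p+1}$ and $\dot W\in L^{(p+1)/p}$; moreover, $W(t)\in V$. We may therefore multiply the equation by~$W$ and integrate by parts, which gives
\begin{equation}\label{4.13}
\frac d{dt}\|W\|^2\le C\|W\|^2+C\delta^2\|\nabla Z\|^2+C|\delta|\,g(t)\,\|W\|,
\end{equation}
where $g(t)=\|\Theta\tau^{\alpha-1}\|+t^\alpha(\|\Delta u_1\|+\|\Delta u_2\|+\|h\|)$. By~\eqref{4.5},
$$
\int_0^ts^\alpha\|\Delta u_i\|\,ds\le\Bigl(\int_0^ts^{2\alpha-1}ds\Bigr)^{1/2}\Bigl(\int_0^1s\|\Delta u_i\|^2ds\Bigr)^{1/2}\le CQ^{1/2}t^\alpha.
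$$
Combining this with \eqref{4.8}, \eqref{4.11}, and~\eqref{4.5}, we get
$$
\int_0^tg\,ds\le CQ\,t^\alpha,\qquad\int_0^t\|\nabla Z\|^2ds\le CQ\,t^{2\alpha}.
$$
Since $\|W(t_0)\|\to0$ as $t_0\to0$, Gronwall's inequality applied to~\eqref{4.13} yields $\|W(t)\|\le CQ\,t^\alpha|\delta|$. By~\eqref{4.10}, the same bound holds for $\|\delta Z(t)\|$, and the proposition follows.
\end{proof}

\subsection{Optimality}
\begin{proposition}\label{p4.3}
Let $a=\nu I$, $h=0$, and $f(u)=-Ku$ with $K\le0$. Let $\zeta=\sum_mb_mw_m(t)e_m$, where the $w_m$ are independent Brownian motions and $0<\sum_m\lambda_m^2b_m^2<\infty$.
\begin{itemize}
\item[\rm(i)] For any $\e\in Y$, every exponential attractor with rate~$\beta$ satisfies $\dim_f\MM_\omega\ge d_\beta$ almost surely.
\item[\rm(ii)] Suppose that infinitely many~$b_m$ are non-zero. Let $\MM_\omega^\e$ be any exponential attractors, and let $\MM$ be a non-random set of finite fractal dimension. Then, for any $\sigma>1$, we have $|\e|^{-\sigma}\dist(\MM_\omega^\e,\MM)\to\infty$ in probability as $\e\to0$.
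\end{itemize}
\end{proposition}

\begin{proof}
The hypotheses of Section~\ref{s2.2} hold with $p=1$. Since the shifts preserve~$\IP$, with probability~$1$ an attractor with rate~$\beta$ satisfies
\begin{equation}\label{4.14}
\dist\bigl(\varphi_t^{\e,\theta_{-t}\omega}(B(1)),\MM_\omega\bigr)\le Ce^{-\beta t}\qquad\text{for all integers $t\ge0$}.
\end{equation}

(i) The set $\varphi_t^{\e,\theta_{-t}\omega}(B(1))$ is an ellipsoid with semi-axes~$e^{\mu_mt}$, where $\mu_m=K-\nu\lambda_m$. Let $l$ be the number of indices with $\mu_m+\beta>0$. Projecting onto the first~$l$ modes and comparing volumes, we deduce from~\eqref{4.14} that
$$
\NN(\MM_\omega,e^{-\beta t})\,(C+1)^le^{-l\beta t}\ge e^{(\mu_1+\dots+\mu_l)t}.
$$
Thus $\NN(\MM_\omega,e^{-\beta t})\ge c\,e^{\beta td_\beta}$, which proves~(i).

(ii) As $t\to\infty$, the vector $\varphi_t^{\e,\theta_{-t}\omega}(0)$ converges in mean square to~$\e\xi$, where $\xi$ is Gaussian with independent coordinates of variances $b_m^2/(2|\mu_m|)$. By~\eqref{4.14}, $\e\xi\in\MM_\omega^\e$ almost surely. For every~$l$, some $l$-dimensional projection of~$\xi$ has a bounded density, so that $\IP\{\xi\in B(x,r)\}\le C_lr^l$ for all balls. Take $d'>\dim_f\MM$ and cover~$\MM$ by at most $C|\e|^{-\sigma d'}$ balls of radius~$|\e|^\sigma$. For any $A>0$ we get
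$$
\IP\bigl\{\dist(\e\xi,\MM)\le A|\e|^\sigma\bigr\}\le CC_l(A+1)^l\,|\e|^{(\sigma-1)l-\sigma d'}.
$$
If $l$ is large, the right-hand side tends to zero with~$\e$.
\end{proof}

\section{Appendix}
\label{s5}
\subsection{A stationary partition of the time axis}
The next lemma is an explicit instance of the classical representation of an ergodic flow by means of a cross-section~\cite{Amb41}.

\begin{lemma}\label{l5.1}
For any integer $T\ge2$ there are random variables $t_j$, $j\in\Z$, defined on an invariant set of full measure, such that $t_0\le0<t_1$, $T\le t_j-t_{j-1}\le T+1$, and
$$
\{t_j(\theta_s\omega):j\in\Z\}=\{t_j(\omega)-s:j\in\Z\}\qquad\text{for all $s\in\R$}.
$$
\end{lemma}

\begin{proof}
Applying a suitable continuous linear functional to~$\omega(t)$, we obtain a standard real Brownian motion~$w(t)$. Set $X(s)=w(s+1)-w(s)$. Call $s$ a \emph{marker} if $X(s)>X(t)$ for $s-T^2\le t<s$ and $X(s)\ge X(t)$ for $s<t\le s+T^2$. Distinct markers are more than~$T^2$ apart, and the markers of~$\theta_s\omega$ are those of~$\omega$ translated by~$-s$. The set of pairs $(s,\omega)$ such that $s$ is a marker is Borel and has locally finite sections, so the markers can be enumerated measurably.

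Consider the event that $X(m)>X(t)$ whenever $1\le|t-m|\le T^2+1$. It is a non-empty open condition on~$w$, so its probability is positive; this probability does not depend on~$m$. On this event, the leftmost point of maximum of~$X$ in $[m-1,m+1]$ is a marker. The events with $m\in(2T^2+4)\Z$ are independent. Hence the invariant set on which the markers are unbounded in both directions has full measure.

Divide each interval between consecutive markers, of length $L>T^2$, into $\lfloor L/T\rfloor\ge T$ equal parts. Their lengths belong to $[T,T+1]$. The endpoints of all these parts, numbered so that $t_0\le0<t_1$, have the required properties.
\end{proof}

\subsection{Pointwise H\"older norms of the noise}
\begin{lemma}\label{l5.2}
Let $\zeta$ be a Wiener process in the space~\eqref{2.3}, and let $0<\alpha<1/2$. Then the function~$\rho$ defined by~\eqref{4.2} is measurable, satisfies~\eqref{3.11}, and has finite moments of all orders.
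\end{lemma}

\begin{proof}
The function $\omega\mapsto[\omega]_I$ is an increasing limit of continuous functions. Hence $\rho$ is lower semicontinuous and, in particular, measurable. Since $\omega$ is continuous with values in~$E$, replacing the rationals by another countable dense subset of~$I$ changes $\Theta_I$ and~$\Theta_I'$ only on a null subset of~$D$. It follows that $[\theta_t\omega]_I=[\omega]_{I+t}$. Together with the inequality $1+|s+t|\le(1+|s|)(1+|t|)$, this gives~\eqref{3.11}.

For almost every~$x$, the process $t\mapsto(\zeta(t,x),\nabla\zeta(t,x))$, $t\in\mathbb Q$, is the almost sure limit of its averages over small balls centred at~$x$. It is therefore a finite-dimensional, possibly degenerate, Brownian motion. Let $\sigma(x)^2$ be its second moment at $t=1$. By Jensen's inequality and Fernique's theorem, $\sigma\in L^{p+1}(D)$.

The $\alpha$-H\"older seminorm of a standard Brownian motion on $I=[0,2]$ has finite moments. Thus $\E\,(\Theta_I(x)+\Theta_I'(x))^l\le C_l\,\sigma(x)^l$ for all $l\ge1$. For $l\ge p+1$, Minkowski's inequality gives
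$$
\E\,\|\Theta_I+\Theta_I'\|_{L^{p+1}}^l\le C_l\,\|\sigma\|_{L^{p+1}}^l<\infty.
$$
The supremum of $\|\zeta(t)\|_E$ over~$I$ also has finite moments, so that $\E\,[\omega]_I^l<\infty$. Finally, by stationarity,
$$
\E\,\rho^l\le C\sum_{m\in\Z}(1+|m|)^{-l}\,\E\,[\omega]_{[m,m+2]}^l<\infty.
$$
This completes the proof.
\end{proof}

\end{document}
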